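\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\cP{\mathcal P}
\newcommand\cH{\mathcal H}
\newcommand\cW{\mathcal W}
\newcommand\sle{\leqslant}
\newcommand\sge{\geqslant}
\newcommand\Span[1]{\langle #1\rangle}
\newcommand\Line{\mathopen]-\infty,\infty]}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\End{End}

\title{A Short Proof of the Index Theorem for Wiener--Hopf Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The C$^*$-algebra of Wiener--Hopf operators on a convex cone is filtered according to the dimensions of the faces of the dual cone. Alldridge and Johansen expressed the $KK$-classes linking consecutive subquotients through Atiyah--Singer family indices, whenever the dual cone is facially compact and locally smooth. We give a short proof of their theorem under the same hypotheses. Scaling the translations to zero makes each extension commutative. Nearest-point projection onto a face then shows that the commutative extension has a collar, and this collar is the tubular neighbourhood which defines the topological index.
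\end{abstract}

\section{Introduction}

Fix a Euclidean space $X$ of dimension $n\sge1$ and a closed convex cone $\Omega\subset X$ which has interior points and contains no line. Compressing the convolution by $f\in L^1(X)$ to $L^2(\Omega)$ gives the Wiener--Hopf operator $W_f$. On the half-line, these operators generate an extension of $C_0(\R)$ by the compact operators, with symbol map $W_f\mapsto\hat f$. Its class
\[
y\in KK^1(C_0(\R),\C)
\]
encodes the classical relation between the Fredholm index and the winding number.

In several variables there is a whole chain of extensions. Muhly and Renault \cite{MR} found it for polyhedral and symmetric cones by means of a groupoid, and Upmeier \cite{Up} computed the index maps of symmetric cones using Jordan algebras. Alldridge and Johansen constructed the chain for a much larger class of cones \cite{AJ1} and proved a topological formula for its index maps \cite{AJ2}. The polyhedral case is developed further in \cite{Al}, on the basis of that formula. We know of no proof in this generality other than the original one, and our aim is to give a simpler one.

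We first recall the setting. For $A\subset X$, write $\Span A$ for the linear span, $p_A$ for the orthogonal projection onto $\Span A$, $A^*$ for the dual cone, and $A^\circledast=A^*\cap\Span A$. The relative interior of a convex set $A$ is $A^\circ$. Closed subsets of $X$ carry the Fell topology, that is, the topology of Painlev\'e--Kuratowski convergence. Let $\overline X$ and $\overline\Omega$ be the closures of $\{x-\Omega\mid x\in X\}$ and $\{x-\Omega\mid x\in\Omega\}$. The $W_f$ generate the C$^*$-algebra of the groupoid $\cW_\Omega=(\overline X\rtimes X)|\overline\Omega$, where $X$ acts by translation \cite{MR,Ni,HN}.

Let $0=n_0<\dots<n_d=n$ be the dimensions of the faces of $\Omega^*$, and let $P_i$ be the space of faces of dimension $n_{d-i}$. Throughout, $\Omega^*$ is assumed \emph{facially compact}, meaning that each $P_i$ is compact. There are two vector bundles over $P_i$,
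\[
L_i=\{(F,x)\mid x\in\Span F\}\quad\text{and}\quad\Sigma_i=\{(F,w)\mid w\in F^\perp\}.
\]
By \cite{AJ1}, $\overline\Omega$ is the disjoint union of the invariant sets $Y_i=\{x-F^*\mid F\in P_i,\ x\in F^\circledast\}$, and $C^*_r(\cW_\Omega|Y_i)$ is Morita equivalent to $C^*_r(\Sigma_i)\cong C_0(\Sigma_i)$. For $1\sle j\sle d$, the extension
\begin{equation}\label{eq:wh}
0\to C^*_r(\cW_\Omega|Y_{j-1})\to C^*_r(\cW_\Omega|Y_{j-1}\cup Y_j)\to C^*_r(\cW_\Omega|Y_j)\to0
\end{equation}
therefore has a class $\partial_j\in KK^1(C_0(\Sigma_j),C_0(\Sigma_{j-1}))$.

The formula for $\partial_j$ involves the compact incidence space and its two projections,
\[
\cP_j=\{(E,F)\in P_{j-1}\times P_j\mid E\supset F\},\qquad\xi(E,F)=E,\qquad\eta(E,F)=F.
\]
The cone $\Omega^*$ is \emph{locally smooth} if, for all $j$ and all $m=(E,F)\in\cP_j$, the cone $E$ has just one supporting hyperplane in $\Span E$ at each point of $F^\circ$. We then write $e_m\in\Span E$ for the inner unit normal of this hyperplane. Put $B=\xi(\cP_j)$, let $\zeta:\Sigma_{j-1}|B\to\Sigma_{j-1}$ be the inclusion, and write $\eta$ also for the proper map $\eta^*\Sigma_j\to\Sigma_j$.

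\begin{thm}\label{thm:main}
Let $\Omega^*$ be facially compact and locally smooth, and let $1\sle j\sle d$.
\begin{enumerate}
\item[\textup{(i)}] The set $B$ is open and closed in $P_{j-1}$. The map $m\mapsto(\xi(m),e_m)$ identifies $\cP_j$ with a fibrewise $C^1$ submanifold of $B\times X$, whose fibrewise tangent space at $m=(E,F)$ is
\[
T_m=\Span E\cap F^\perp\cap e_m^\perp.
\]
Thus $\eta^*\Sigma_j=(T\cP_j\oplus\xi^*\Sigma_{j-1})\times\R$, where the last factor is spanned by $e_m$.
\item[\textup{(ii)}] Let $\tau_j\in KK(C_0(T\cP_j\oplus\xi^*\Sigma_{j-1}),C_0(\Sigma_{j-1}|B))$ be the Atiyah--Singer topological family index. Then
\[
\partial_j=\eta^*\otimes y\otimes\tau_j\otimes\zeta_!\,,
\]
where $\eta^*$ is pullback of functions and $\zeta_!$ is extension by zero. In particular, restriction to $\Sigma_{j-1}|B$ gives the Alldridge--Johansen formula
\[
\boldsymbol\zeta_*\partial_j=\boldsymbol\eta^*[y\otimes\tau_j].
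\]
\end{enumerate}
\end{thm}

This is the main theorem of \cite{AJ2}, with the small addition that $B$ is open and that $\partial_j$ has no component outside $B$. For $j=d$, the fibres of $\xi$ are points and the formula reduces to $\partial_d=\eta^*\otimes y$. For $j=1$, the base $B$ is a point and $\tau_1$ is the topological index of the closed manifold $P_1$.

Let us outline the argument. Up to Morita equivalence, \eqref{eq:wh} is the crossed product by $X$ of a commutative extension. Replacing translation by $v$ with translation by $\hbar v$, and letting $\hbar\to0$, shows that $\partial_j$ is a commutative boundary class, composed with a Thom isomorphism on either side. A boundary class is determined by a collar of the boundary. Here a collar is supplied by a tubular neighbourhood of $\cP_j$, so we arrive at the three maps which make up the definition of $\tau_j$.

The proof in \cite{AJ2} builds a mapping cone groupoid, a fibrewise tangent groupoid and two further deformations of it, and then evaluates a Connes--Skandalis map by classifying spaces. All of this is replaced by the one rescaling. The manifold structure in (i) is obtained there through Lipschitz charts, Michael's selection theorem, Whitehead transversality and Rademacher's theorem. We get it from nearest points and invariance of domain, and the same lemma on nearest points yields the collar. No result of \cite{AJ2} is assumed, and from \cite{AJ1} we use only the description of the strata which underlies the definition of $\partial_j$.

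Several ingredients are borrowed. The passage to a crossed product goes back to \cite{MR}; see also \cite{RS}. Sundar \cite{Su} uses it, with the Connes--Thom isomorphism, to compute $K$-groups of Wiener--Hopf algebras. Rescaling the action is the description of that isomorphism by Elliott, Natsume and Nest \cite{ENN}; compare \cite[II.5]{Co}. Debord and Skandalis \cite{DS} use Connes--Thom elements in a related way to study connecting maps of blow-up groupoids. Lemma \ref{lem:osc} is a case of \cite[Theorem 6.2]{DLN}, which we reprove in the manner of \cite{HKT} to fix the signs. The embedding $m\mapsto e_m$, the secant computation in Lemma \ref{lem:secant} and the limit in Lemma \ref{lem:limits}(i) come from \cite[Section 6]{AJ2}.

Section 2 reduces \eqref{eq:wh} to a commutative extension, without using local smoothness. Section 3 fixes the definition of the topological index for fibrewise $C^1$ manifolds. Section 4 contains the convex geometry and the proof of the theorem.

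\section{Extensions and Their Classical Limit}

\subsection{Preliminaries}

All spaces below are locally compact and second countable, and all C$^*$-algebras are separable and nuclear. We write $KK(T,T')$ for $KK(C_0(T),C_0(T'))$, and read Kasparov products from left to right. A proper map $\phi$ acts by pullback $\phi^*$, and an open embedding $\kappa$ by extension by zero $\kappa_!$. Exterior products with an identity are suppressed in the notation.

Extension classes are natural. That is, if a morphism from an extension with class $\partial$ to one with class $\partial'$ is $\alpha$ on the ideals and $\gamma$ on the quotients, then $\partial\otimes\alpha=\gamma\otimes\partial'$; see \cite[\S19.5]{Bl}. For $T'\subset T$ closed, let $\partial(T,T')\in KK^1(T',T\setminus T')$ be the class of the restriction sequence. We put
\[
\delta=\partial(\Line,\{\infty\})\in KK^1(\mathrm{pt},\R).
\]

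For a real Euclidean bundle $W\to T$, identify $(x,w)\in W\oplus W$ with $z=x+iw\in W\otimes\C$. The \emph{Thom class} $\beta_W\in KK(T,W\oplus W)$ is defined by the odd endomorphism $z\wedge{}+(z\wedge{})^*$ of the exterior algebra of $W\otimes\C$. It is invertible \cite[\S5, Theorem 8]{Ka}. It commutes with proper maps and open embeddings of the base, and $\beta_{W\oplus W'}=\beta_W\otimes\beta_{W'}$. We use the same symbol for the Thom class of a pullback of $W$.

The C$^*$-algebra of a Euclidean space, or of a bundle of such, is identified with a function algebra by $\hat f(w)=\int\exp(-i(v|w))f(v)\,dv$. So convolution by $f$ is the operator $\hat f(-i\nabla)$. These are the usual conventions, under which the topological index agrees with the Fredholm index.

Finally, $G\mapsto G^*$ is continuous on closed convex cones \cite[Corollary 7.2.12]{Be}. The map $F\mapsto\Span F$ is continuous on each $P_i$, since a basis of $\Span F$ chosen in $F$ can be approximated in every nearby face.

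\subsection{Passage to a Crossed Product}

We use the following facts from \cite{AJ1}, in particular from Theorem 9 there. The unions $Y_0\cup\dots\cup Y_i$ are open in $\overline\Omega$, and $(F,x)$ is a continuous function of $x-F^*\in Y_i$. The Morita equivalence with $\Sigma_i$ is restriction to the transversal $\{-F^*\mid F\in P_i\}$. Its Hilbert $C_0(\Sigma_i)$-module has the fibre $L^2(F^\circledast)$ at $(F,w)$.

Put $Z_i=\{x-F^*\mid F\in P_i,\ x\in X\}$ and $Z=Z_{j-1}\cup Z_j$. The set $O$ of those $A\in\overline X$ which have $0$ as an interior point is open, because the elements of $\overline X$ are convex. It lies in $\overline\Omega$, and its translates cover every $Z_i$. The facts above therefore carry over by translation: $Z$ is locally compact, $Z_j$ is closed in $Z$, and $(F,x)\mapsto x-F^*$ is a homeomorphism $L_i\to Z_i$. We identify these two spaces.

A vector $v\in X$ acts on $L_i$ by $(F,x)\mapsto(F,x+p_Fv)$. Fourier transformation along $F^\perp$ gives
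\[
C_0(L_i)\rtimes X=\K(\cH_i),
\]
where the Hilbert $C_0(\Sigma_i)$-module $\cH_i$ has the fibres $L^2(\Span F)$.

\begin{lem}\label{lem:morita}
Under the Morita equivalences $\cH_{j-1}$ and $\cH_j$, the class $\partial_j$ is that of the extension
\begin{equation}\label{eq:cross}
0\to C_0(L_{j-1})\rtimes X\to C_0(Z)\rtimes X\to C_0(L_j)\rtimes X\to0.
\end{equation}
\end{lem}

\begin{proof}
The groupoid $(Z\rtimes X)|(O\cap Z)$ is the restriction of both $Z\rtimes X$ and $\cW_\Omega|Y_{j-1}\cup Y_j$ to an open set meeting all orbits. Its extension thus maps to \eqref{eq:cross} and to \eqref{eq:wh} by inclusions of full hereditary subalgebras. On each stratum, these come from the inclusions $L^2((F^\circledast)^\circ)=L^2(F^\circledast)\subset L^2(\Span F)$, so they respect the Morita equivalences with $C_0(\Sigma_i)$. Now apply naturality.
\end{proof}

\subsection{Scaling the Translations}

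For an $X$-space $T$, let $\mathcal A(T)=C_0(T\times[0,1])\rtimes X$, where $v$ acts by $(t,\hbar)\mapsto(t+\hbar v,\hbar)$. There are evaluations
\[
C_0(T\times X)\xleftarrow{\ \ev_0\ }\mathcal A(T)\xrightarrow{\ \ev_1\ }C_0(T)\rtimes X.
\]
Rescaling $v$ identifies $\ker\ev_0$ with the contractible algebra $C_0(\mathopen]0,1],C_0(T)\rtimes X)$. Hence $\ev_0$ is a $KK$-equivalence, and we may define
\[
q_i=\ev_0^{-1}\otimes\ev_1\otimes[\cH_i]\in KK(L_i\times X,\Sigma_i).
\]
Note that $L_i\times X=L_i\oplus L_i\oplus\Sigma_i$, so that $\beta_{L_i}\in KK(\Sigma_i,L_i\times X)$.

\begin{lem}\label{lem:osc}
We have $q_i=\beta_{L_i}^{-1}$.
\end{lem}

\begin{proof}
Let $k$ be the rank of $L_i$, and let $\mathcal A$ be the algebra constructed as above from the action of $\R^k$ on itself. After Fourier transformation along $F^\perp$, the algebra $\mathcal A(L_i)$ consists of the $C_0$-sections of the bundle over $\Sigma_i$ with fibre $\mathcal A$ which is associated with the orthonormal frames of $L_i$.

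The algebra $\mathcal A$ is fibred over $[0,1]$. A continuous family of Schwartz functions $a_\hbar(x,v)$ defines an element of $\mathcal A$. Its value at $\hbar>0$ is the operator $\phi\mapsto\int a_\hbar(x,v)\phi(x-\hbar v)\,dv$ on $L^2(\R^k)$, and its value at $0$ is the Fourier transform of $a_0$ in $v$.

Let $\Lambda$ be the exterior algebra of $\C^k$, and $\epsilon_l$ exterior multiplication by the $l$th basis vector. For $\hbar>0$, consider the odd $O(k)$-invariant operator
\[
D_\hbar=\sum_{l=1}^k\bigl((x_l+\hbar\nabla_l)\epsilon_l+(x_l-\hbar\nabla_l)\epsilon_l^*\bigr),
\qquad D_\hbar^2=|x|^2-\hbar^2\Delta+\hbar(2\deg-k).
\]
The Hermite basis shows that $D_\hbar$ is essentially self-adjoint with compact resolvent, and that its kernel is spanned by $\exp(-|x|^2/2\hbar)$ in degree $0$. Let $D_0=z\wedge{}+(z\wedge{})^*$, where $z=x+iw$. By Mehler's formula \cite[\S4.2]{BGV}, $\exp(-D_\hbar^2)$ is given by
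\[
a_\hbar(x,v)=\Bigl(\frac{\hbar}{2\pi\sinh2\hbar}\Bigr)^{k/2}
\exp\Bigl(-\frac{\tanh\hbar}{\hbar}\Bigl|x-\frac{\hbar v}2\Bigr|^2-\frac{\hbar\coth\hbar}4|v|^2-\hbar(2\deg-k)\Bigr).
\]
This family of Schwartz functions extends continuously to $\hbar=0$, where its Fourier transform is $\exp(-|x|^2-|w|^2)=\exp(-D_0^2)$. Composing on the left with $\hbar\nabla_l$ replaces $a_\hbar$ by $(\hbar\nabla_{x_l}+\nabla_{v_l})a_\hbar$, which at $\hbar=0$ amounts to multiplication by $iw_l$. So the families $\exp(-D_\hbar^2)$ and $D_\hbar\exp(-D_\hbar^2)$, for $\hbar\in[0,1]$, both lie in $\mathcal A\otimes\End\Lambda$.

The functions $\exp(-\lambda^2)$ and $\lambda\exp(-\lambda^2)$ generate $C_0(\R)$. Hence $g\mapsto(g(D_\hbar))_\hbar$ is a $*$-morphism $C_0(\R)\to\mathcal A\otimes\End\Lambda$. It is non-degenerate, since this holds in each fibre. It follows that $D_\hbar(1+D_\hbar^2)^{-1/2}$ defines an odd, self-adjoint, $O(k)$-invariant multiplier, whose square is $1$ modulo $\mathcal A\otimes\End\Lambda$. Passing to the associated bundle over $\Sigma_i$, we obtain a class $b\in KK(C_0(\Sigma_i),\mathcal A(L_i))$.

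By construction, $b\otimes\ev_0=\beta_{L_i}$. The class $b\otimes\ev_1\otimes[\cH_i]$ is given by the family $D_1$. Its kernel is a trivial even line bundle, on whose complement it is invertible, so this class is $1$. Thus $\beta_{L_i}\otimes q_i=1$.
\end{proof}

\begin{prop}\label{prop:limit}
For any cone with facially compact dual,
\[
\partial_j=\beta_{L_j}\otimes\partial(Z\times X,L_j\times X)\otimes\beta_{L_{j-1}}^{-1}.
\]
In particular, $y\otimes\beta_\R=\delta$ in $KK^1(\R_w,\R_x\times\R_w)$.
\end{prop}

\begin{proof}
The sequence $0\to\mathcal A(L_{j-1})\to\mathcal A(Z)\to\mathcal A(L_j)\to0$ is exact. It is mapped to the restriction sequence of $(Z\times X,L_j\times X)$ by $\ev_0$, and to \eqref{eq:cross} by $\ev_1$. Naturality and Lemma \ref{lem:morita} give
\[
q_j\otimes\partial_j=\partial(Z\times X,L_j\times X)\otimes q_{j-1}.
\]
Now use Lemma \ref{lem:osc}. For the half-line, $Z=\Line$, $L_1=0$ and $L_0=\R$.
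\end{proof}

\section{Fibrewise Differentiable Manifolds}

\subsection{Basic Definitions}

Let $B$ be a compact metrisable space. A map on an open subset of $B\times\R^k$ is \emph{fibrewise $C^1$}, or of class $C^{1,0}$, if it is differentiable in the second variable, and both the map and this derivative are jointly continuous; compare \cite{Pa}. The inverse function theorem holds in this class, by the contraction principle with parameters.

A compact set $M\subset B\times X$ is a \emph{$C^{1,0}$ submanifold} if it is locally the graph of a $C^{1,0}$ map from an open subset of $B\times T$ to $T^\perp$, for a subspace $T\subset X$. The tangent spaces of its fibres form a vector bundle $TM$. To recognise such sets we need invariance of domain with parameters.

\begin{lem}\label{lem:domain}
Let $V$ and $V'$ be vector bundles of equal rank over the same base. A continuous, injective, fibre-preserving map $h$ from an open subset of $V$ to $V'$ is open.
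\end{lem}

\begin{proof}
Locally, write $h(b,x)=(b,h_b(x))$. Fix $(b_0,x_0)$ and a small closed ball $K$ about $x_0$. By Brouwer's invariance of domain, $h_{b_0}$ is a homeomorphism onto an open set. For $(b,z)$ close to $h(b_0,x_0)$, the map
\[
x\mapsto x-h_{b_0}^{-1}(h_b(x))+h_{b_0}^{-1}(z)
\]
is therefore defined on $K$ and uniformly close to the constant $x_0$. It has a fixed point $x\in K$, and then $h_b(x)=z$.
\end{proof}

\subsection{The Topological Family Index}

Let $M$ be a $C^{1,0}$ submanifold contained in a subbundle $V\subset B\times X$. Let $\xi:M\to B$ be the projection, and $N$ the orthogonal complement of $TM$ in $\xi^*V$.

In general $N$ is only continuous, so tubular neighbourhoods are defined using a $C^{1,0}$ complement $N'$ of $TM$ in $\xi^*V$. A \emph{tubular neighbourhood} is a $C^{1,0}$ open embedding $\kappa:N'\to V$ over $B$ which restricts to the inclusion of $M$ on the zero section, and whose derivative there is the identity on each $N'_m$. We regard $\kappa$ as defined on $N$, through the orthogonal projection $N'\cong N$.

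Let $\Sigma\to B$ be a further Euclidean bundle. The \emph{topological family index} with coefficients in $\Sigma$ is the composite
\begin{equation}\label{eq:index}
\tau=\beta_N\otimes(\kappa\times1)_!\otimes\beta_V^{-1}\in KK(TM\oplus\xi^*\Sigma,\Sigma).
\end{equation}
Here $\kappa\times1$ is the open embedding
\[
N\oplus N\oplus TM\oplus\xi^*\Sigma=N\times_B(V\oplus\Sigma)\longrightarrow V\times_B(V\oplus\Sigma).
\]
This is the definition of Atiyah and Singer \cite{AS1,AS4}, in the form used in \cite[Section 5.2]{AJ2}. (For smooth families, $\kappa\times1$ is isotopic to the tangent map of $\kappa$.)

The choice of $\kappa$ is immaterial. Indeed, for a second choice $\kappa'$, the maps $\nu\mapsto\varepsilon^{-1}\kappa'^{-1}\kappa(\varepsilon\nu)$ on the open unit ball bundle tend to the inclusion as $\varepsilon\to0$. By Lemma \ref{lem:domain}, they form a homotopy of open embeddings. Enlarging $V$ to a trivial bundle does not change $\tau$ either, since $N$ and $V$ gain the same summand and its Thom class cancels.

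\section{Proof of the Index Formula}

From now on $\Omega^*$ is also locally smooth, and $j$ is fixed. The letter $m$ denotes a pair $(E,F)\in\cP_j$, and likewise $m_k=(E_k,F_k)$, and so on. The proof has three steps:
\begin{enumerate}
\item Describe the points whose nearest point in $E$ lies in some $F^\circ$.
\item Deduce that $\cP_j$ is a $C^{1,0}$ manifold.
\item Extend a tubular neighbourhood of $\cP_j$ to a collar at infinity.
\end{enumerate}

\subsection{Nearest Points}

We use three elementary facts on faces \cite[\S18]{Ro}. Each point lies in the relative interior of exactly one face. A face which meets $F^\circ$ contains $F$. A proper subface has smaller dimension.

Local smoothness says that
\begin{equation}\label{eq:ray}
E^\circledast\cap f^\perp=E^\circledast\cap F^\perp=\R_{\sge0}\,e_m\qquad\text{for all }f\in F^\circ.
\end{equation}
The face $E\cap e_m^\perp$ of $E$ is proper and contains $F$, so it equals $F$ by dimension. If $m_k\to m$, then every limit point of $e_{m_k}$ is a unit vector in $E^\circledast\cap F^\perp$, and so equals $e_m$. Hence $m\mapsto(E,e_m)$ is a continuous injection of the compact space $\cP_j$ into $L_{j-1}$. There are orthogonal decompositions
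\begin{equation}\label{eq:split}
\Span E=T_m\oplus\Span F\oplus\R e_m\,,\qquad F^\perp=T_m\oplus E^\perp\oplus\R e_m\,,
\end{equation}
whose summands depend continuously on $m$.

Let $\pi_A(z)$ be the point nearest to $z$ in a non-empty closed convex set $A$. It is continuous in $(A,z)$. Indeed, if $(A_k,z_k)\to(A,z)$, then $\limsup\operatorname{dist}(z_k,A_k)\sle\operatorname{dist}(z,A)$, so the sequence $\pi_{A_k}(z_k)$ is bounded and its only possible limit point is $\pi_A(z)$. For a closed convex cone $G$, Moreau's orthogonal decomposition $z=\pi_G(z)-\pi_{G^*}(-z)$ \cite[\S31]{Ro} gives
\begin{equation}\label{eq:moreau}
\pi_{-z-G^*}(0)=-\pi_G(z).
\end{equation}

\begin{lem}\label{lem:nearest}
Let $m=(E,F)\in\cP_j$, let $E_k\to E$ in $P_{j-1}$, and let $z_k\in\Span{E_k}\setminus E_k$. Suppose that $f_k=\pi_{E_k}(z_k)$ converges to a point $f\in F^\circ$. Then, for large $k$,
\[
z_k=f_k-t_ke_{m_k}\,,\qquad\text{where } m_k=(E_k,F_k)\in\cP_j,\quad f_k\in F_k^\circ,\quad t_k>0.
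\]
Moreover, $m_k\to m$.
\end{lem}

\begin{proof}
Let $F_k$ be the face of $E_k$ with $f_k\in F_k^\circ$. The vector $f_k-z_k$ is a non-zero element of $E_k^\circledast\cap f_k^\perp$. So $F_k\neq E_k$, and $F_k$ lies in the compact set $P_j\cup\dots\cup P_d$. Every limit point of $(F_k)$ is thus a face of dimension at most $\dim F$ which contains $f$, and hence equals $F$. Therefore $F_k\to F$. Since $P_{j+1}\cup\dots\cup P_d$ is closed, $F_k\in P_j$ for large $k$. Now apply \eqref{eq:ray}.
\end{proof}

\subsection{The Manifold Structure}

\begin{lem}\label{lem:secant}
Let $m_k\neq m_k'$ tend to $m$, with $E_k=E_k'$. Then each limit point $v$ of the unit vectors $v_k=(e_{m_k}-e_{m_k'})/|e_{m_k}-e_{m_k'}|$ lies in $T_m$.
\end{lem}

\begin{proof}
Clearly $v\in\Span E$. From $v_k\perp e_{m_k}+e_{m_k'}$ we get $v\perp e_m$. Given $f\in F$, choose $f_k\in F_k$ and $f_k'\in F_k'$ tending to $f$. Then $(v_k|f_k)\sle0\sle(v_k|f_k')$, so $v\perp f$.
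\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Fix $m_0=(E_0,F_0)$, put $T=T_{m_0}$, and define
\[
\chi:\cP_j\to P_{j-1}\times T,\qquad\chi(m)=(E,p_Te_m).
\]
By Lemma \ref{lem:secant}, $\chi$ is injective on an open neighbourhood $U$ of $m_0$. For otherwise there would be a unit vector in $T\cap T^\perp$. Shrink $U$ so that $p_T:T_m\to T$ and $p_{F_0}:\Span F\to\Span{F_0}$ are bijective for all $m\in U$.

We claim that $\chi|U$ is open. For $U'\subset U$ open, consider
\[
S=\{(E,f-te_m)\mid m\in U',\ f\in F^\circ,\ t>0\}\subset L_{j-1}.
\]
We have $\pi_E(f-te_m)=f$. By Lemma \ref{lem:nearest} and the continuity of nearest points, $S$ is open in $L_{j-1}$, and $(m,f,t)$ is a continuous function of the point of $S$. Thus
\[
S\to P_{j-1}\times(T\oplus\Span{F_0}\oplus\R),\qquad(E,f-te_m)\mapsto(\chi(m),p_{F_0}f,t)
\]
is continuous, injective and fibre-preserving. The ranks agree by \eqref{eq:split}, so the image is open by Lemma \ref{lem:domain}. Its projection to $P_{j-1}\times T$ is $\chi(U')$, which proves the claim. In particular, the compact set $B$ is open in $P_{j-1}$.

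Hence $g(E,u)=e_{\chi^{-1}(E,u)}$ is continuous on the open set $\chi(U)$, and $p_Tg(E,u)=u$. Fix $(E,u)=\chi(m)$ and let $u'\to u$. By Lemma \ref{lem:secant}, the difference $r=g(E,u')-g(E,u)$ has distance $o(|r|)$ from $T_m$. Since $p_Tr=u'-u$, this gives
\[
r=(p_T|T_m)^{-1}(u'-u)+o(|r|).
\]
It follows that $|r|=O(|u'-u|)$, and then that $g$ has the $u$-derivative $(p_T|T_m)^{-1}$. This derivative is continuous in $m$ and has range $T_m$. So $\cP_j$ is a $C^{1,0}$ submanifold with the stated tangent spaces. The decomposition of $\eta^*\Sigma_j$ is \eqref{eq:split}.
\end{proof}

\subsection{Construction of a Collar}

A face $F\in P_j$ may lie in several faces $E\in P_{j-1}$. We separate these by passing to
\[
\widetilde Z=\{(E,A)\in P_{j-1}\times Z\mid A-E^*\subset A\}.
\]
This set is closed in $P_{j-1}\times Z$, so its projection to $Z$ is proper. For $A=x-G^*$, the defining condition means that $G\subset E$. Hence the projection is a homeomorphism over $Z_{j-1}$, and over $Z_j$ it is the map $\eta^*L_j\to L_j$. We write accordingly
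\[
\widetilde Z=L_{j-1}\sqcup\eta^*L_j\,,
\]
with the first part open. The next lemma describes how the two parts are attached.

\begin{lem}\label{lem:limits}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Let $m_k\to m$, $t_k\to\infty$ and $\nu_k\to\nu$, where $\nu_k\in\Span{E_k}$. Then the points $(E_k,t_ke_{m_k}+\nu_k)$ of $L_{j-1}$ converge in $\widetilde Z$ to $(m,p_F\nu)\in\eta^*L_j$.
\item[\textup{(ii)}] Every sequence $(E_k,x_k)$ in $L_{j-1}$ which converges to a point $(m,x)\in\eta^*L_j$ is eventually of this form, with $\nu=x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since translation is continuous and $\nu-F^*=p_F\nu-F^*$, it suffices to show that $A_k=t_ke_{m_k}-E_k^*$ tends to $-F^*$. For fixed $t\sge0$ and large $k$,
\[
te_{m_k}-E_k^*\subset A_k\subset-F_k^*.
\]
So the upper limit of $(A_k)$ lies in $-F^*$, and the lower limit contains the closure of $\R_{\sge0}e_m-E^*$. That closure is $-F^*$ by the bipolar theorem, because $(E^*-\R_{\sge0}e_m)^*=E\cap e_m^\perp=F$.

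(ii) Choose $f\in F^\circ$ and put $z_k=p_{E_k}(x+f)-x_k$. Then
\[
-z_k-E_k^*=(x_k-E_k^*)-(x+f)\longrightarrow-f-F^*.
\]
Taking the points nearest to $0$ and using \eqref{eq:moreau}, we find that $f_k=\pi_{E_k}(z_k)\to f$. On the other hand $|z_k|\to\infty$, since no subsequence of $(E_k,x_k)$ converges in $L_{j-1}$. So $z_k\notin E_k$ for large $k$, and Lemma \ref{lem:nearest} gives $z_k=f_k-t_ke_{m_k}$ with $m_k\to m$. Necessarily $t_k\to\infty$. Finally, $x_k=t_ke_{m_k}+\nu_k$ with $\nu_k=p_{E_k}(x+f)-f_k\to x$.
\end{proof}

Let $V=L_{j-1}|B$. By \eqref{eq:split}, the normal bundle of $\cP_j$ in $V$ is $N=\eta^*L_j\times\R$, the last factor being spanned by $e_m$.

\begin{prop}\label{prop:collar}
There is a tubular neighbourhood $\kappa:\eta^*L_j\times\R\to V$ of $\cP_j$ which, together with the identity $\eta^*L_j\times\{\infty\}\to\eta^*L_j$, forms an open embedding
\[
\bar\kappa:\eta^*L_j\times\Line\to\widetilde Z.
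\]
\end{prop}

\begin{proof}
By the Stone--Weierstrass theorem, $m\mapsto p_F$ can be approximated uniformly by symmetric matrices which are polynomial in $e_m$, with coefficients continuous in $E$. Compress a close approximation to $\Span E\cap e_m^\perp$, and let $Q_m$ be its spectral subspace for the eigenvalues greater than $\frac12$. Then $Q$ is a $C^{1,0}$ bundle, and $p_F:Q_m\to\Span F$ is bijective. We use this map to identify $Q$ with $\eta^*L_j$. Note that $\Span E=T_m\oplus Q_m\oplus\R e_m$.

Consider the $C^{1,0}$ map
\[
\Phi:Q\times\R\to V,\qquad\Phi(m,\nu,t)=(E,\nu+te_m).
\]
On the compact set $\{\nu=0,\ t=1\}$ it is injective and has invertible fibrewise derivative. So it is an open embedding, with $C^{1,0}$ inverse, on a neighbourhood of that set. Since $\Phi$ is homogeneous in $(\nu,t)$ and $|\nu+te_m|^2=|\nu|^2+t^2$, the same holds on $\{t>c|\nu|\}$ for some $c>0$. We restrict $\Phi$ to this set and put
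\[
\kappa(m,\nu,s)=\Phi\Bigl(m,\nu,\sqrt{\exp(2s)+c^2|\nu|^2}\Bigr).
\]
This is a tubular neighbourhood, with the same image as $\Phi$. The extension $\bar\kappa$ is injective, and it is continuous by Lemma \ref{lem:limits}(i).

Each of the two parts of the domain of $\bar\kappa$ is embedded openly in the corresponding part of $\widetilde Z$. It therefore remains to consider a sequence $(E_k,x_k)$ in $L_{j-1}$ converging to a point $(m,x)\in\eta^*L_j$. We must show that it eventually lies in the image of $\kappa$, and that its preimages converge to $(m,x,\infty)$.

By Lemma \ref{lem:limits}(ii), $x_k=t_k(e_{m_k}+\nu_k/t_k)$ with $m_k\to m$, $t_k\to\infty$ and $\nu_k\to x$. Thus $(E_k,x_k/t_k)\to\Phi(m,0,1)$. For large $k$ we may therefore write $(E_k,x_k)=\Phi(m_k',\nu_k',t_k')$, where $m_k'\to m$ and $t_k'/t_k\to1$. Let $\rho$ be the $\nu$-component of $\Phi^{-1}$. It is homogeneous of degree one and vanishes at $(E_k,e_{m_k})$, so
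\[
\nu_k'=t_k\,\rho(E_k,e_{m_k}+\nu_k/t_k)=\int_0^1d\rho(E_k,e_{m_k}+r\nu_k/t_k)\,\nu_k\,dr\longrightarrow d\rho(E,e_m)\,x.
\]
The limit is the component of $x$ in $Q_m$ along $T_m\oplus\R e_m$, and its image under $p_F$ is $x$. As $\nu_k'$ is bounded and $t_k'\to\infty$, the $s$-coordinates tend to $\infty$, as required.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
The proper map $\widetilde Z\to Z$ and the open embedding $\bar\kappa$ induce morphisms of extensions
\[
C_0(Z\times X)\longrightarrow C_0(\widetilde Z\times X)\longleftarrow C_0(\eta^*L_j\times\Line\times X).
\]
The first is the identity on the ideals, and the second is the identity on the quotients. We keep the letters $\eta$ and $\zeta$ for the maps $\eta^*L_j\times X\to L_j\times X$ and $V\times X\to L_{j-1}\times X$. Naturality then gives
\[
\partial(Z\times X,L_j\times X)=\eta^*\otimes\delta\otimes(\kappa\times1)_!\otimes\zeta_!\,.
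\]
Insert this in Proposition \ref{prop:limit}. Thom classes commute with $\eta^*$ and $\zeta_!$, and, being even, with the exterior factor $\delta$. Hence
\[
\partial_j=\eta^*\otimes\delta\otimes\beta_{\eta^*L_j}\otimes(\kappa\times1)_!\otimes\beta_V^{-1}\otimes\zeta_!\,.
\]
Here $\delta$ is applied to $\eta^*\Sigma_j=(T\cP_j\oplus\xi^*\Sigma_{j-1})\times\R_w$, where $w$ is the coordinate along $e_m$, and it adjoins the normal coordinate $s$ along $e_m$. By the half-line case of Proposition \ref{prop:limit}, $\delta=y\otimes\beta_\R$, with complex coordinate $s+iw$. Moreover, $\beta_\R\otimes\beta_{\eta^*L_j}=\beta_N$. Therefore
\[
\partial_j=\eta^*\otimes y\otimes\bigl(\beta_N\otimes(\kappa\times1)_!\otimes\beta_V^{-1}\bigr)\otimes\zeta_!\,.
\]
Since $V\oplus\Sigma_{j-1}|B=B\times X$, the bracket is exactly the index \eqref{eq:index} with coefficients in $\Sigma_{j-1}|B$, that is, $\tau_j$. Finally, $\zeta_!\otimes\zeta^*=1$, so restriction to $\Sigma_{j-1}|B$ gives $\boldsymbol\zeta_*\partial_j=\boldsymbol\eta^*[y\otimes\tau_j]$.
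\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~Alldridge, Convex polytopes and the index of Wiener--Hopf operators, J. Operator Theory 65 (2011) 145--155.

\bibitem{AJ1} A.~Alldridge, T.R.~Johansen, Spectrum and analytical indices of the C$^*$-algebra of Wiener--Hopf operators, J. Funct. Anal. 249 (2007) 425--453.

\bibitem{AJ2} A.~Alldridge, T.R.~Johansen, An index theorem for Wiener--Hopf operators, Adv. Math. 218 (2008) 163--201; arXiv:math/0611198.

\bibitem{AS1} M.F.~Atiyah, I.M.~Singer, The index of elliptic operators I, Ann. of Math. 87 (1968) 484--530.

\bibitem{AS4} M.F.~Atiyah, I.M.~Singer, The index of elliptic operators IV, Ann. of Math. 93 (1971) 119--138.

\bibitem{Be} G.~Beer, Topologies on Closed and Closed Convex Sets, Kluwer, 1993.

\bibitem{BGV} N.~Berline, E.~Getzler, M.~Vergne, Heat Kernels and Dirac Operators, Springer, 1992.

\bibitem{Bl} B.~Blackadar, $K$-Theory for Operator Algebras, 2nd ed., Cambridge University Press, 1998.

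\bibitem{Co} A.~Connes, Noncommutative Geometry, Academic Press, 1994.

\bibitem{DLN} C.~Debord, J.-M.~Lescure, V.~Nistor, Groupoids and an index theorem for conical pseudo-manifolds, J. Reine Angew. Math. 628 (2009) 1--35; arXiv:math/0609438.

\bibitem{DS} C.~Debord, G.~Skandalis, Blowup constructions for Lie groupoids and a Boutet de Monvel type calculus, arXiv:1705.09588.

\bibitem{ENN} G.A.~Elliott, T.~Natsume, R.~Nest, The Heisenberg group and $K$-theory, $K$-Theory 7 (1993) 409--428.

\bibitem{HKT} N.~Higson, G.~Kasparov, J.~Trout, A Bott periodicity theorem for infinite dimensional Euclidean space, Adv. Math. 135 (1998) 1--40.

\bibitem{HN} J.~Hilgert, K.-H.~Neeb, Wiener--Hopf operators on ordered homogeneous spaces I, J. Funct. Anal. 132 (1995) 86--118.

\bibitem{Ka} G.G.~Kasparov, The operator $K$-functor and extensions of C$^*$-algebras, Math. USSR Izv. 16 (1981) 513--572.

\bibitem{MR} P.S.~Muhly, J.N.~Renault, C$^*$-algebras of multivariable Wiener--Hopf operators, Trans. Amer. Math. Soc. 274 (1982) 1--44.

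\bibitem{Ni} A.~Nica, Some remarks on the groupoid approach to Wiener--Hopf operators, J. Operator Theory 18 (1987) 163--198.

\bibitem{Pa} A.L.T.~Paterson, Continuous family groupoids, Homology Homotopy Appl. 2 (2000) 89--104.

\bibitem{RS} J.~Renault, S.~Sundar, Groupoids associated to Ore semigroup actions, J. Operator Theory 73 (2015) 491--514.

\bibitem{Ro} R.T.~Rockafellar, Convex Analysis, Princeton University Press, 1970.

\bibitem{Su} S.~Sundar, On the Wiener--Hopf compactification of a symmetric cone, arXiv:1606.03210.

\bibitem{Up} H.~Upmeier, Index theory for multivariable Wiener--Hopf operators, J. Reine Angew. Math. 384 (1988) 57--79.

\end{thebibliography}
\end{document}
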